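\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{notation}{Notation}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\Ham}{\mathcal{H}}
\newcommand{\Imp}{\mathcal{Q}}
\newcommand{\Pot}{\mathcal{W}}
\newcommand{\Mom}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\nsig}{\mathsf{n}}
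\newcommand{\tp}{^{\mathsf{T}}}

\begin{document}

\title{Periodic waves of small amplitude or long wavelength in Hamiltonian
PDEs: a short proof of the stability theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Benzoni-Gavage, Mietka and Rodrigues determined the co-periodic stability of
periodic traveling waves of quasilinear Korteweg--de Vries equations and
Euler--Korteweg systems in two regimes. Nondegenerate waves of small amplitude
are stable, and waves close to a solitary wave are stable or unstable according
to the sign of the second derivative of the Boussinesq momentum. Their proof
finds the negative signature of the Hessian of the action through a long
asymptotic calculation. We obtain the same theorems, under the same hypotheses,
from two elementary steps that serve for both regimes. First, integrating with
respect to the momentum variable in a Morse chart gives the action up to a
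$\mathcal{C}^2$ remainder. Second, an exact chain rule identity displays the
Hessian in a basis where its signature can be read off. The known expansions of
the Hessian follow as a by-product.
\end{abstract}

\tableofcontents

\section{Introduction}

For the systems of $N$ Hamiltonian partial differential equations (PDEs)
considered below, with $N=1$ or $2$, periodic traveling waves come in families
with $N+2$ parameters. Each family carries a scalar function $\Theta$, the
\emph{action}. By a criterion of Benzoni-Gavage, Mietka and Rodrigues
\cite{BMR16}, a nondegenerate wave is orbitally stable under perturbations of
its own period when the Hessian $\nabla^2\Theta$ has exactly $N$ negative
eigenvalues. It is spectrally unstable when their number differs from $N$ by an
odd integer.

In \cite{BMR20} the same authors counted these eigenvalues at two ends of a
family: the \emph{harmonic limit}, where the orbit of the profile shrinks to a
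center, and the \emph{soliton limit}, where it approaches a homoclinic loop. The
count is $N$ in the first case. In the second it is $N$ or $N+1$, depending on
the sign of $\Mom''$, the second derivative of the Boussinesq momentum with
respect to the speed. Earlier, Johnson \cite{Johnson} had studied both limits
for generalized Korteweg--de Vries equations, and Gardner \cite{Gardner} had
shown that the spectral instability of a solitary wave passes to nearby periodic
waves (see also \cite{YZ}). The analysis of \cite{BMR20} has since been applied
to modulated equations \cite{BMR21}, and adapted to Schr\"odinger equations
\cite{AR} and to two-pulse waves \cite{Courant}.

That analysis is heavy. One expands three turning points and their gradients,
inserts the result in asymptotic series for singular integrals, and arrives at a
multi-scale expansion of $\nabla^2\Theta$. One entry of its last term must then
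be identified with $\Mom''$. Finally, orthogonality relations are used to
evaluate principal minors, separately for $N=1$ and $N=2$. Our aim is to prove
the theorems of \cite{BMR20} without any of these steps.

\bigskip

The analytic part of the argument is a choice of integration variable. The
action is an area $\oint r\,\dif z$ in a phase plane $(z,r)$, and we compute it
as $-\oint z\,\dif r$. In a Morse coordinate $w$, the orbit is a circle
$w^2+r^2=\eps$ near a center and a hyperbola $w^2-r^2=\eps$ near a saddle. The
resulting integrals have fixed endpoints, and a cubic Taylor polynomial of $z$
in terms of $w$ accounts for all that matters.

The algebraic part is a choice of basis. We describe a variation of the
parameters by the variations it induces on the energy relative to the
equilibrium, on the speed, and on the equilibrium itself. In both limits the $N$
directions of the last kind are governed by the Hessian of the dispersionless
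Lagrangian, whose signature is known from the phase portrait. The quantity
$\Mom''$ appears on the diagonal by its very definition.

\bigskip

The tools are classical. The $\eps\ln\eps$ singularity of an action at a
separatrix is well known; see \cite{BC} for an analytic version with parameters.
Singularities of actions have also been used to prove the nondegeneracy of
Hessians in KAM theory \cite{Knorrer,Zung,DV}. The Morse coordinate occurs in an
appendix of \cite{BMR20}, where it serves to expand the turning points, and the
special role of the direction in which the speed varies at fixed equilibrium was
found in that paper. No statement from these works enters our proofs. Beyond
calculus and basic facts on ordinary differential equations, we use only the
criterion of \cite{BMR16}, which is also the starting point of \cite{BMR20} and
which gives no information on the signature in either limit.

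Section~\ref{s:frame} contains the setting and the statements.
Sections~\ref{s:exp} and~\ref{s:proofs} carry out the analytic and the algebraic
part respectively. The Appendix, which is not needed for the stability results,
recovers the matrix expansions of \cite{BMR20}. Statements of \cite{BMR20} are
numbered as in its arXiv version.

\section{Framework and main results}\label{s:frame}

\subsection{The Hamiltonian systems}

We study
\begin{equation}\label{eq:pde}
\partial_t\bU=\partial_x\big(\bB\,\delta\Ham[\bU]\big),\qquad
\Ham[\bU]=F(\bU)+\tfrac12\kappa(v)\,v_x^2,
\end{equation}
where $\bU$ is valued in $\R^N$ and $\delta$ is the variational derivative.

\begin{assumption}\label{as:ham}
There are a real number $b\neq0$ and smooth functions $f$, $\kappa>0$, $\tau>0$
on an open interval such that either
$$N=1,\qquad \bU=v,\qquad \bB=b,\qquad F=f(v),$$
or
$$N=2,\qquad \bU=\begin{pmatrix}v\\u\end{pmatrix},\qquad
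\bB=\begin{pmatrix}0&b\\b&0\end{pmatrix},\qquad F=f(v)+\tfrac12\tau(v)\,u^2.$$
\end{assumption}

This is the class treated in \cite{BMR20}. It contains the quasilinear
Korteweg--de Vries equations and both the Eulerian and the Lagrangian forms of
the Euler--Korteweg system. The \emph{impulse}
$\Imp(\bU)=\frac12\bU\cdot\bB^{-1}\bU$ equals $v^2/(2b)$ if $N=1$ and $uv/b$ if
$N=2$.

\subsection{Profiles and their action}

For $\by=(\bl,c)\in\R^N\times\R$ put
$$L(\bU;\by)=F(\bU)+c\,\Imp(\bU)+\bl\cdot\bU.$$
Profiles of waves of speed $c$ are the solutions of
$\delta(\Ham+c\Imp)[\bU]+\bl=0$, where $\bl$ is a constant of integration. If
$N=2$, the second equation is $L_u=0$, that is,
$u=g(v;\by):=-(cv/b+\lambda_2)/\tau(v)$. Define the potential $\Pot(v;\by)$ as
$-L(v;\by)$ if $N=1$, and as $-L(v,g(v;\by);\by)$ if $N=2$. The remaining
equation and its first integral are
\begin{equation}\label{eq:profile}
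\kappa\,v_{xx}+\tfrac12\kappa_v\,v_x^2+\Pot_v=0,\qquad
\tfrac12\kappa\,v_x^2+\Pot=\mu.
\end{equation}
The action of a profile of period $\Xi$, oscillating between $v_-$ and $v_+$, is
\begin{equation}\label{eq:action}
\begin{aligned}
\Theta(\mu,\by)&=\int_0^\Xi\big(\Ham[\bU]+c\,\Imp(\bU)+\bl\cdot\bU+\mu\big)\,\dif x\\
&=\int_0^\Xi\kappa\,v_x^2\,\dif x
=2\int_{v_-}^{v_+}\sqrt{2\kappa\,(\mu-\Pot)}\,\dif v.
\end{aligned}
\end{equation}
The last expression shows that $\partial_\mu\Theta=\Xi$. We write
$\nabla^2\Theta$ for the Hessian in $(\mu,\bl,c)$, and $\nsig$ for the
\emph{negative signature} of a symmetric matrix, that is, the number of its
negative eigenvalues. Here is the criterion of \cite{BMR16}, in the form in
which it is used in \cite{BMR20}.

\begin{theorem}[\cite{BMR16}]\label{thm:crit}
Under Assumption~\ref{as:ham}, consider a member of a family of periodic waves
parametrized by $(\mu,\bl,c)$ at which $\partial_\mu^2\Theta\neq0$ and
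$\det\nabla^2\Theta\neq0$. It is conditionally orbitally stable under
co-periodic perturbations if $\nsig(\nabla^2\Theta)=N$, and spectrally unstable
if $\nsig(\nabla^2\Theta)-N$ is odd.
\end{theorem}

Conditional orbital stability is the following property. A sufficiently regular
$\Xi$-periodic solution that starts close enough to the profile remains, during
its whole life span, within any prescribed distance of the set of translates of
the profile. Distances are measured over one period, in $H^1$ for $v$ and in
$L^2$ for $u$. Spectral instability is the existence of an exponentially growing
mode of the linearized equations.

\subsection{The two limits}

\begin{assumption}\label{as:lim}
We are given $\by_*$ and $v_*$ with $\Pot_v(v_*;\by_*)=0$, and we set
$\mu_*=\Pot(v_*;\by_*)$. One of the following holds at $\by=\by_*$.
\begin{itemize}
\item[\rm(H)] $\Pot_{vv}(v_*)>0$.
\item[\rm(S)] $\Pot_{vv}(v_*)<0$, and there is $v^*\neq v_*$ such that
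$\Pot(v^*)=\mu_*$, $\Pot_v(v^*)\neq0$, and $\Pot<\mu_*$ strictly between $v_*$
and $v^*$.
\end{itemize}
\end{assumption}

For $\by$ near $\by_*$ the critical point persists as a smooth function
$v_e(\by)$. Let $\bU_e(\by)$ be the corresponding constant state, namely $v_e$
or $(v_e,g(v_e;\by))$, and let $\mu_e(\by)$ be its energy level, so that
\begin{equation}\label{eq:equil}
\nabla_\bU L(\bU_e;\by)=0,\qquad \mu_e=\Pot(v_e;\by)=-L(\bU_e;\by).
\end{equation}
In case (H) we consider the small closed orbits around the center $(v_e,0)$, for
which $\mu>\mu_e$. In case (S) the saddle $(v_e,0)$ has a homoclinic loop
turning near $v^*$, and we consider the closed orbits just inside it, for which
$\mu<\mu_e$. The harmonic limit and the soliton limit both mean that
$(\mu,\by)\to(\mu_*,\by_*)$ among these orbits, in an arbitrary manner. In case
(S), the \emph{Boussinesq momentum} $\Mom(\by)$ is the action of the solitary
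wave, given by \eqref{eq:action} with $\mu=\mu_e$ and $x$ running over $\R$.

\begin{notation}\label{not:prime}
Let $\bs=(-\bB^{-1}\bU_e,1)\in\R^{N+1}$. By \eqref{eq:equil}, $\bU_e$ is
constant along the straight line $t\mapsto\by+t\,\bs$. A prime denotes
differentiation along this line, that is, with respect to $c$ at fixed $\bU_e$.
Thus $\phi'=\phi_\by\cdot\bs$ and $\phi''=\bs\cdot\phi_{\by\by}\,\bs$ for any
function $\phi$ of $\by$.
\end{notation}

\begin{theorem}[Small amplitude]\label{thm:harm}
Let Assumptions~\ref{as:ham} and~\ref{as:lim}{\rm(H)} hold, with
$g_v(v_*;\by_*)\neq0$ if $N=2$. Writing $\partial_z=(2\kappa)^{-1/2}\partial_v$,
define at $(v_*;\by_*)$
$$\Xi_0=2\pi\sqrt{\frac{\kappa}{\Pot_{vv}}},\qquad
\alpha_0=\frac{5\,\Pot_{zzz}^2-3\,\Pot_{zz}\Pot_{zzzz}}{24\,\Pot_{zz}^3}.$$
Then $\partial_\mu\Xi\to\Xi_0\alpha_0$ in the harmonic limit, and waves
sufficiently close to this limit have the following properties.
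\begin{itemize}
\item $\nabla^2\Theta$ is invertible and $\nsig(\nabla^2\Theta)=N$. In
particular $(-1)^N\det\nabla^2\Theta>0$.
\item If $\alpha_0\neq0$, then $\partial_\mu\Xi\neq0$ and the wave is
conditionally orbitally stable under co-periodic perturbations.
\end{itemize}
\end{theorem}

\begin{theorem}[Long wavelength]\label{thm:sol}
Let Assumptions~\ref{as:ham} and~\ref{as:lim}{\rm(S)} hold, and put
$\Mom''_*=\Mom''(\by_*)$. Waves sufficiently close to the soliton limit have the
following properties.
\begin{itemize}
\item $\partial_\mu\Xi>0$.
\item If $\Mom''_*\neq0$, then $(-1)^N\Mom''_*\det\nabla^2\Theta>0$.
\item If $\Mom''_*>0$, then $\nsig(\nabla^2\Theta)=N$ and the wave is
conditionally orbitally stable under co-periodic perturbations.
\item If $\Mom''_*<0$, then $\nsig(\nabla^2\Theta)=N+1$ and the wave is
spectrally unstable.
\end{itemize}
\end{theorem}

\begin{remark}
These are Theorems~2 and~3 of \cite{BMR20}, with the nondegeneracy conditions
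specified in Corollaries~1 and~2 there. The number $\alpha_0$ is the same as in
\cite{BMR20}; see \eqref{eq:alpha} below.
\end{remark}

\section{Asymptotic expansion of the action}\label{s:exp}

\subsection{A normal form for the profile equation}

Put $z=\pm\int_{v_*}^v\sqrt{2\kappa}$ and $r=z_x/2$. We take the minus sign only
in case (S) with $v^*<v_*$, so that the loop always lies to the right of the
saddle. Regarding $\Pot$ as a function of $(z;\by)$, we turn \eqref{eq:profile}
and \eqref{eq:action} into
\begin{equation}\label{eq:zr}
z_x=2r,\qquad r_x=-\Pot_z,\qquad r^2+\Pot=\mu,\qquad
\Theta=\oint r\,\dif z=-\oint z\,\dif r.
\end{equation}
Near the equilibrium $z_e(\by)$, Taylor's formula gives
$|\Pot-\mu_e|=(z-z_e)^2\,m(z,\by)$ with $m$ smooth and positive. Hence
$w=(z-z_e)\sqrt m$ is a smooth local coordinate. For some fixed $\eta>0$, its
inverse is defined for $|w|\leq2\eta$ and $\by$ near $\by_*$, and can be written
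\begin{equation}\label{eq:zeta}
z=\zeta(w,\by)=k_0+k_1w+k_2w^2+k_3w^3+w^4\chi(w,\by),
\end{equation}
where $\chi$ and the $k_j=k_j(\by)$ are smooth, and
\begin{equation}\label{eq:k1}
k_1=\sqrt{2/|\Pot_{zz}|}=2\sqrt{\kappa/|\Pot_{vv}|}>0\qquad\text{at }v=v_e.
\end{equation}
With $\eps=|\mu-\mu_e|$, the orbits under study are given in this chart by
$$w^2+r^2=\eps\quad\text{in case (H)},\qquad
w=\sqrt{r^2+\eps}\quad\text{in case (S)}.$$

\subsection{Asymptotics of the action}

All estimates below are uniform for $\by$ near $\by_*$.

\begin{proposition}\label{prop:action}
Let $P(\eps,\by)=k_1\eps+\frac34k_3\eps^2$. For small $\eps>0$,
$$\Theta=\pi P+R\quad\text{in case {\rm(H)}},\qquad
\Theta=\tfrac12P\ln\eps+R\quad\text{in case {\rm(S)}},$$
where $R$ is a $\mathcal{C}^2$ function of $(\eps,\by)$ up to $\eps=0$, whose
derivatives of order at most two differ by $\cO(\sqrt\eps)$ from their values at
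$\eps=0$. In case {\rm(H)} all these values are zero. In case {\rm(S)},
$R(0,\by)=\Mom(\by)$.
\end{proposition}

\begin{proof}
Both remainders are handled by one observation. If $\omega=\sqrt{a+\eps}$ with
$a\geq0$ fixed, and $\psi$ is smooth, then
\begin{equation}\label{eq:rule}
\partial_\eps\big(\omega^n\psi(\omega,\by)\big)
=\tfrac12\,\omega^{n-2}\,(n\psi+\omega\psi_\omega).
\end{equation}
Thus every derivative of $\omega^n\psi$ of order at most two in $(\eps,\by)$ is
$\omega^{n-4}$ times a smooth function of $(\omega,\by)$.

\medskip\noindent\emph{Case} (H). Parametrize the orbit by
$(w,r)=\sqrt\eps\,(\sin\theta,\cos\theta)$. By \eqref{eq:zr} and
\eqref{eq:zeta},
$$\Theta=\sqrt\eps\int_0^{2\pi}\zeta(\sqrt\eps\sin\theta,\by)\sin\theta\,\dif\theta
=\pi P+\eps^{5/2}\int_0^{2\pi}\chi(\sqrt\eps\sin\theta,\by)\sin^5\theta\,\dif\theta.$$
The observation, with $a=0$ and $n=5$, gives the claim.

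\medskip\noindent\emph{Case} (S). For $\eps\geq0$, cut the orbit at the two
points $(w,r)=(\sqrt{\eta^2+\eps},\pm\eta)$. This leaves an inner arc, which
passes near the saddle, and an outer arc.

The outer arc is the trajectory of \eqref{eq:zr} issued from the upper point,
and this point depends smoothly on $(\eps,\by)$. At $(\eps,\by)=(0,\by_*)$ the
trajectory follows the homoclinic loop and reaches the lower point at a finite
value of $x$. There it crosses the line $r=-\eta$ transversally, since
$r_x=-\Pot_z>0$. By the smoothness of the flow and the implicit function
theorem, the crossing persists, at a value of $x$ that is smooth in $(\eps,\by)$
on a full neighborhood of $(0,\by_*)$. By conservation of energy it takes place
at the lower point. The contribution of the outer arc to $-\oint z\,\dif r$ is
therefore a smooth function $\Theta_{\rm out}(\eps,\by)$ on that neighborhood.

Along the inner arc $r$ increases from $-\eta$ to $\eta$, so that
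\begin{equation}\label{eq:split}
\Theta=\Theta_{\rm out}-\int_{-\eta}^{\eta}\zeta(w,\by)\,\dif r,\qquad
w=\sqrt{r^2+\eps}.
\end{equation}
The right-hand side is continuous up to $\eps=0$, where it is the action
$\Mom(\by)$ of the loop. It remains to insert \eqref{eq:zeta}. Let
$J_n=\int_{-\eta}^{\eta}w^n\,\dif r$, and let $\equiv$ denote equality up to a
function that is smooth near $\eps=0$. Clearly $J_0\equiv J_2\equiv0$, and
$$J_{-1}=2\ln\big(\eta+\sqrt{\eta^2+\eps}\,\big)-\ln\eps\equiv-\ln\eps.$$
Integrating $\partial_r(rw^n)=(n+1)w^n-n\eps w^{n-2}$ gives
$(n+1)J_n\equiv n\eps J_{n-2}$, whence
$$J_1\equiv-\tfrac12\eps\ln\eps,\qquad J_3\equiv-\tfrac38\eps^2\ln\eps.$$
Consequently $R=\Theta-\frac12P\ln\eps$ is a smooth function minus
$\int_{-\eta}^{\eta}w^4\chi(w,\by)\,\dif r$. By the observation, with $a=r^2$
and $n=4$, the derivatives of this integrand of order at most two are smooth
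functions of $(w,\by)$. Since $0\leq w-|r|\leq\sqrt\eps$, they converge
uniformly in $r$, at the rate $\sqrt\eps$, as $\eps\to0$. This proves the
regularity of $R$. Finally $R(0,\by)=\Mom(\by)$ because $P\ln\eps\to0$.
\end{proof}

\section{Proof of the stability and instability theorems}\label{s:proofs}

\subsection{An adapted basis}

Let $\bA=\nabla_\bU^2L(\bU_e;\by)$. If $N=1$ then $\bA=-\Pot_{vv}$. If $N=2$,
differentiating $L_u(v,g)=0$ and $\Pot_v=-L_v(v,g)$ gives
\begin{equation}\label{eq:schur}
g_v=-L_{uv}/\tau,\qquad \Pot_{vv}=-L_{vv}+L_{uv}^2/\tau,
\end{equation}
so that $\dot\bU\cdot\bA\dot\bU=-\Pot_{vv}\,\dot v^2+\tau\,(\dot u-g_v\dot v)^2$
for all $\dot\bU=(\dot v,\dot u)$. For either value of $N$, $\bA$ is thus
invertible and
\begin{equation}\label{eq:sigA}
\nsig(-\bA)=N-1\quad\text{in case (H)},\qquad
\nsig(-\bA)=N\quad\text{in case (S)}.
\end{equation}

Set $h=\mu-\mu_e(\by)$ and write $\Theta(\mu,\by)=\Phi(h,\by)$. Then
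$\Phi_h=\Xi$ and $\Phi_{hh}=\partial_\mu\Xi$. Primes on $\Phi$ are taken at
fixed $h$.

\begin{lemma}\label{lem:hess}
The matrix $\nabla^2\Theta$ is congruent to
$$\Sigma=\begin{pmatrix}
\Phi_{hh}&\Phi_h'&\bp\tp\\
\Phi_h'&\Phi''&\bq\tp\\
\bp&\bq&\bA\Phi_{\bl\bl}\bA-\Phi_h\,\bA
\end{pmatrix},\qquad
\bp=-\bA\Phi_{\bl h},\quad \bq=-\bA\Phi_{\bl\by}\,\bs.$$
\end{lemma}

\begin{proof}
Let $(\mu,\by)$ move along a straight line with constant velocity
$(\dot\mu,\dot\by)$, and denote derivatives along it by dots. Differentiating
\eqref{eq:equil} yields
$$\bA\dot\bU_e+\dot\bl+\dot c\,\bB^{-1}\bU_e=0,\qquad
\dot h=\dot\mu+\dot\bl\cdot\bU_e+\dot c\,\Imp(\bU_e).$$
As $\bA$ is invertible, $(\dot\mu,\dot\by)\mapsto(\dot h,\dot c,\dot\bU_e)$ is a
linear isomorphism, with $\dot\by=\dot c\,\bs-(\bA\dot\bU_e,0)$. One more
differentiation gives
$$\ddot h=(\dot\bl+\dot c\,\bB^{-1}\bU_e)\cdot\dot\bU_e=-\dot\bU_e\cdot\bA\dot\bU_e.$$
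The value of the quadratic form $\nabla^2\Theta$ at $(\dot\mu,\dot\by)$ is
therefore
\begin{equation}\label{eq:chain}
\ddot\Theta=\Phi_{hh}\,\dot h^2+2\,\dot h\,\Phi_{\by h}\cdot\dot\by
+\dot\by\cdot\Phi_{\by\by}\,\dot\by-\Phi_h\,\dot\bU_e\cdot\bA\dot\bU_e,
\end{equation}
and $\Sigma$ is its matrix in the coordinates $(\dot h,\dot c,\dot\bU_e)$.
\end{proof}

We shall use twice that a symmetric matrix close enough to an invertible one is
invertible, with the same negative signature $\nsig$. Its determinant then has
the sign $(-1)^{\nsig}$.

\subsection{The harmonic limit}

\begin{proof}[Proof of Theorem~\ref{thm:harm}]
Here $h=\eps$, and by Proposition~\ref{prop:action}
$$\Phi_h\to\pi k_1=\Xi_0,\qquad \Phi_{hh}\to\tfrac32\pi k_3,\qquad
\Phi_{\by h}\to\pi\nabla_\by k_1,\qquad \Phi_{\by\by}\to0,$$
all limits being evaluated at $\by_*$. Hence $\bp$ has a limit $\bp_*$, and the
quadratic form of $\Sigma$ converges to
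\begin{equation}\label{eq:limH}
\dot h\,\ell-\Xi_0\,\dot\bU_e\cdot\bA\dot\bU_e,\qquad\text{where}\quad
\ell=\tfrac32\pi k_3\,\dot h+2\pi k_1'\,\dot c+2\,\bp_*\cdot\dot\bU_e.
\end{equation}
If $N=1$ then $(\Pot_{vv})'=-1/b$. If $N=2$ then $L_{vv}'=\tau'=0$ and
$L_{uv}'=1/b$, so that $(\Pot_{vv})'=-2g_v/b$ by \eqref{eq:schur}. In both cases
\eqref{eq:k1} shows that $k_1'\neq0$. We may thus take $(\dot h,\ell,\dot\bU_e)$
as coordinates. The product $\dot h\,\ell$ has one positive and one negative
direction, so by \eqref{eq:sigA} the form \eqref{eq:limH} is nondegenerate with
negative signature $1+(N-1)=N$. This proves the first item.

To evaluate $k_3$, we match the coefficients of $w^2$, $w^3$ and $w^4$ in the
identity $\Pot(\zeta(w))=\mu_e+w^2$, and find
$$k_1^2=\frac{2}{\Pot_{zz}},\qquad k_2=-\frac{k_1^2\,\Pot_{zzz}}{6\,\Pot_{zz}},\qquad
k_3=k_1^3\,\frac{5\,\Pot_{zzz}^2-3\,\Pot_{zz}\Pot_{zzzz}}{72\,\Pot_{zz}^2}.$$
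So the limit $\frac32\pi k_3$ of $\partial_\mu\Xi$ equals $\Xi_0\alpha_0$. The
second item now follows from Theorem~\ref{thm:crit}.
\end{proof}

\subsection{The soliton limit}

\begin{proof}[Proof of Theorem~\ref{thm:sol}]
Here $h=-\eps$. Put $\Lambda=|\ln\eps|$. By Proposition~\ref{prop:action},
\begin{gather*}
\Phi_h=\tfrac12k_1\Lambda+\cO(1),\qquad
\Phi_{hh}=\frac{k_1}{2\eps}+\cO(\Lambda),\\
\Phi_{\by h}=\cO(\Lambda),\qquad
\Phi_{\by\by}=\Mom_{\by\by}+o(1).
\end{gather*}
In particular $\partial_\mu\Xi=\Phi_{hh}>0$ for small $\eps$, and
$$\Sigma=\begin{pmatrix}
k_1/(2\eps)+\cO(\Lambda)&\cO(\Lambda)&\cO(\Lambda)\\
\cO(\Lambda)&\Mom''+o(1)&\cO(1)\\
\cO(\Lambda)&\cO(1)&-\tfrac12k_1\Lambda\,\bA+\cO(1)
\end{pmatrix}.$$
Multiply the first row and column by $\sqrt\eps$, and the last $N$ rows and
columns by $\Lambda^{-1/2}$. The resulting matrix is still congruent to
$\nabla^2\Theta$, and it converges to the value at $\by_*$ of
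$$\operatorname{diag}\big(\tfrac12k_1,\ \Mom'',\ -\tfrac12k_1\bA\big).$$
By \eqref{eq:sigA} this limit is invertible when $\Mom''_*\neq0$, with negative
signature $N$ if $\Mom''_*>0$ and $N+1$ if $\Mom''_*<0$. This gives the
assertions on $\nabla^2\Theta$, and Theorem~\ref{thm:crit} gives those on
stability.
\end{proof}

\appendix
\section*{Appendix. Expansions of the Hessian in the original parameters}
\addcontentsline{toc}{section}{Appendix}

The matrix expansions in Theorems~4 and~5 of \cite{BMR20} have other uses
\cite{BMR21}, so we explain how to get them from Proposition~\ref{prop:action}.
As in \cite{BMR20}, take $v^*>v_*$ in case (S). Let $\nabla$ be the gradient in
$(\mu,\by)$. With $\mathcal{Z}=\mu-\Pot(v;\by)$, define at $v=v_e$
$$\bV=\nabla\mathcal{Z},\qquad \bW=\nabla\mathcal{Z}_v,\qquad
\bZ=\nabla\mathcal{Z}_{vv},\qquad \bT\otimes\bT=-\nabla^2\mathcal{Z},$$
where $\bT=0$ if $N=1$ and $\bT=\tau^{-1/2}(0,0,1,v_e/b)\tp$ if $N=2$. Write
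$$v=v_e+\mathfrak{a}w+\mathfrak{b}w^2+\mathfrak{c}w^3+\cO(w^4).$$
The roots of $\mathcal{Z}$ near $v_e$ correspond to $w=\pm\sqrt\eps$, so
$\mathfrak{a},\mathfrak{b},\mathfrak{c}$ are the coefficients so named in
\cite{BMR20}. Composing with $z=\int\sqrt{2\kappa}$ gives
$k_1=\mathfrak{a}\sqrt{2\kappa}$ and
\begin{equation}\label{eq:alpha}
\alpha:=\frac{3k_3}{2k_1}=\frac{3\mathfrak{c}}{2\mathfrak{a}}
+\frac{3\mathfrak{b}}{4}\,\frac{\kappa_v}{\kappa}
+\frac{\mathfrak{a}^2}{16}\Big(\frac{\kappa_v}{\kappa}\Big)^2
+\frac{\mathfrak{a}^2}{8}\Big(\frac{\kappa_v}{\kappa}\Big)_{\!v}.
\end{equation}
In case (H) this is the value of $\alpha_0$ computed in
\cite[\S4.2]{BMR20}.\footnote{In the arXiv version, the last simplification of
that computation drops a term $-\mathfrak{a}^2\kappa_v^2/(16\kappa^2)$. The
preceding line agrees with \eqref{eq:alpha}, and the theorems are not affected.}

Let $\sigma=1$ in case (H) and $\sigma=-1$ in case (S), so that $\eps=\sigma h$
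and $\Pot_{vv}=2\sigma/\mathfrak{a}^2$ at $v_e$. Differentiating
$\mathcal{Z}_v(v_e)=0$ gives $\nabla v_e=\bW/\Pot_{vv}$. From
$h=\mathcal{Z}(v_e)$ and \eqref{eq:k1} we then get
$$\nabla h=\bV,\qquad
\nabla^2h=\sigma\frac{\mathfrak{a}^2}{2}\,\bW\otimes\bW-\bT\otimes\bT,\qquad
\sigma\frac{\nabla k_1}{k_1}=\beta\,\bW+\frac{\mathfrak{a}^2}{4}\,\bZ,$$
with $\beta=\frac14\mathfrak{a}^2(\kappa_v/\kappa-\Pot_{vvv}/\Pot_{vv})$. It
follows that $\nabla^2P=k_1\mathbf{G}+\cO(\eps)$, where
\begin{align*}
\mathbf{G}={}&\alpha\,\bV\otimes\bV+\beta\,(\bV\otimes\bW+\bW\otimes\bV)
+\frac{\mathfrak{a}^2}{4}\,(\bV\otimes\bZ+\bZ\otimes\bV)\\
&+\frac{\mathfrak{a}^2}{2}\,\bW\otimes\bW-\sigma\,\bT\otimes\bT.
\end{align*}
Differentiating the formulas of Proposition~\ref{prop:action} twice, we obtain
\begin{align*}
\nabla^2\Theta&=\pi k_1\,\mathbf{G}+\cO(\sqrt\eps)&&\text{in case (H)},\\
\nabla^2\Theta&=\frac{k_1}{2\eps}\,\bV\otimes\bV+\frac{k_1}{2}\,\mathbf{G}\ln\eps
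+\mathbf{D}(\by)+\cO(\sqrt\eps)&&\text{in case (S)},
\end{align*}
for some symmetric matrix $\mathbf{D}$. On the vector
$\mathbf{S}=(\Imp(\bU_e),\bs)$, whose coordinates are
$(\dot h,\dot c,\dot\bU_e)=(0,1,0)$, the forms $\bV\otimes\bV$ and $\mathbf{G}$
vanish, because $\eps$ is constant along the line directed by $\mathbf{S}$. By
\eqref{eq:chain}, $\mathbf{S}\cdot\mathbf{D}\,\mathbf{S}=\lim\Phi''=\Mom''$.

In \cite{BMR20} the second expansion is written in terms of
$\rho=(v_2-v_1)/(v_3-v_2)$, where $v_1<v_2$ are the roots of $\mathcal{Z}$ near
$v_e$ and $v_3$ is its simple root near $v^*$. This is a smooth function of
$\sqrt\eps$, equal to
$2\mathfrak{a}\sqrt\eps/(d-\mathfrak{a}\sqrt\eps)+\cO(\eps^{3/2})$, with $d$ the
height of the solitary wave. Up to smooth functions of $\sqrt\eps$ we may
therefore replace $1/(2\eps)$ by $2\mathfrak{a}^2(1+\rho)/(d\rho)^2$ and
$\frac12\ln\eps$ by $\ln\rho$. This changes $\mathbf{D}$ only by multiples of
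$\bV\otimes\bV$ and $\mathbf{G}$, and gives the expansion in the form found
there. It was noticed in \cite{BMR20} that the logarithmic term of the soliton
limit resembles the leading term of the harmonic limit. The reason is now
apparent: both come from the Hessian of $P$.

\end{document}
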